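\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\R^d}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bd}{\partial\Omega}
\newcommand{\area}{\mathcal{H}^{d-1}(\bd)}
\newcommand{\HC}[1]{\mathbb{H}^{(#1)}_{\Omega,\Omega^c}(t)}
\newcommand{\Per}{\mathcal{P}_{\alpha}(\Omega)}
\newcommand{\tgo}{t\downarrow 0}

\begin{document}

\title[Heat content by the divergence theorem]{Heat content for stable processes by the divergence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of L. Acu\~na Valverde's theorem on the small time heat content of rotationally invariant $\alpha$--stable processes in smooth domains. All the geometry is contained in one application of the divergence theorem. The critical case $\alpha=1$ is reduced to the argument for $\alpha>1$ by differentiating in time.
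\end{abstract}

\maketitle

\section{Introduction}

Let ${\bf X}=\{X_t\}_{t\geq0}$ be the rotationally invariant $\alpha$--stable process in $\Rd$, $0<\alpha\leq2$. We write $\Prob^x$ for its law when $X_0=x$, and $\Prob$, $\E$ when $X_0=0$. The density $p_t^{(\alpha)}$ of $X_t$ is the radial function determined by
\begin{equation}\label{char}
\int_{\Rd}e^{-i\xi\cdot z}\,p_t^{(\alpha)}(z)\,dz=e^{-t|\xi|^{\alpha}},
\end{equation}
so that $X_t$ and $t^{1/\alpha}X_1$ have the same law. For $\alpha=1$ it is the Cauchy kernel
\begin{equation}\label{cauchy}
p_t^{(1)}(z)=\frac{k_d\,t}{(t^2+|z|^2)^{(d+1)/2}},\qquad k_d=\pi^{-\frac{d+1}{2}}\,\Gamma\Big(\frac{d+1}{2}\Big).
\end{equation}
For $0<\alpha<2$, the L\'evy--Khintchine formula of ${\bf X}$ reads (see \cite[Chapter 1]{Bog})
\begin{equation}\label{LK}
|\xi|^{\alpha}=A_{\alpha,d}\int_{\Rd}\frac{1-\cos(\xi\cdot z)}{|z|^{d+\alpha}}\,dz,\qquad
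A_{\alpha,d}=\frac{\alpha\,2^{\alpha-1}}{\pi^{1+d/2}}\sin\Big(\frac{\pi\alpha}{2}\Big)\Gamma\Big(\frac{d+\alpha}{2}\Big)\Gamma\Big(\frac{\alpha}{2}\Big).
\end{equation}

Throughout, $\Omega\subset\Rd$ is a bounded open set of volume $|\Omega|$. When its boundary is of class $C^1$, we denote by $\nu(\sigma)$ the outward unit normal at $\sigma\in\bd$, by $d\sigma$ the surface measure and by $\area$ the surface area. Give $\Omega$ initial temperature $1$ and its complement initial temperature $0$. The heat found outside $\Omega$ at time $t$ is
\[
\HC{\alpha}=\int_{\Omega}\Prob^x(X_t\notin\Omega)\,dx=\int_{\Omega}\int_{\Omega^c}p_t^{(\alpha)}(x-y)\,dy\,dx,
\]
and $|\Omega|-\HC{\alpha}$ is known as the heat content of $\Omega$ in $\Rd$. Set
\[
f(z)=|\{x\in\Omega:\ x-z\notin\Omega\}|,\qquad z\in\Rd.
\]
The substitution $z=x-y$ gives
\begin{equation}\label{Hf}
\HC{\alpha}=\int_{\Rd}p_t^{(\alpha)}(z)f(z)\,dz=\int_{\Rd}p_1^{(\alpha)}(z)f(t^{1/\alpha}z)\,dz.
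\end{equation}
In the same way, the fractional perimeter of order $0<\alpha<1$ is
\begin{equation}\label{Pf}
\Per=\int_{\Omega}\int_{\Omega^c}\frac{dy\,dx}{|x-y|^{d+\alpha}}=\int_{\Rd}\frac{f(z)}{|z|^{d+\alpha}}\,dz.
\end{equation}

For the Brownian motion, the relation between $\HC{2}$ and the surface area was studied by M. Ledoux \cite{Led}, by M. Preunkert \cite{Pre}, and by M. Miranda, D. Pallara, F. Paronetto and M. Preunkert \cite{Mir}. The stable case was settled by L. Acu\~na Valverde \cite{AV}. We keep the numbering of his three theorems. Our object is the main one, Theorem \ref{main}, and we include short proofs of the other two. The first concerns intervals.

\begin{thm}\label{interval}
Let $\Omega\subset\R$ be an open interval of length $L<\infty$. Below, $C$ depends only on $\alpha$ and $L$.
\begin{enumerate}
\item[$(i)$] If $1<\alpha\leq2$, then for all $t>0$
\[
\HC{\alpha}=\frac2\pi\,\Gamma\Big(1-\frac1\alpha\Big)t^{1/\alpha}+R_\alpha(t),
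\]
where $|R_\alpha(t)|\leq Ct$ for $\alpha<2$ and $|R_2(t)|\leq Ct^{3/2}$.
\item[$(ii)$] If $\alpha=1$, then for all $t>0$
\[
\HC{1}=\frac2\pi\Big(t\ln\frac1t+L\arctan\frac tL+\frac t2\ln(t^2+L^2)\Big).
\]
\item[$(iii)$] Let $0<\alpha<1$, $0<t\leq1$ and $b_n=\frac2\pi(-1)^{n-1}\frac{\Gamma(n\alpha)}{n!}\sin\frac{\pi n\alpha}{2}$. Then
\[
\HC{\alpha}=\sum_{1\leq n<1/\alpha}\frac{b_nL^{1-n\alpha}}{1-n\alpha}\,t^n+T_\alpha(t)+R_\alpha(t),\qquad |R_\alpha(t)|\leq Ct^{\lfloor1/\alpha\rfloor+1}.
\]
If $1/\alpha\notin\mathbb N$, then $T_\alpha(t)=C_\alpha t^{1/\alpha}$ with $C_\alpha$ independent of $\Omega$. If $1/\alpha=N\in\mathbb N$, then for some constant $C_N(\Omega)$,
\[
T_\alpha(t)=\frac{2(-1)^{N-1}}{\pi(N-1)!}\,t^N\ln\frac1t+C_N(\Omega)\,t^N.
\]
\end{enumerate}
\end{thm}

The main theorem is stated in \cite{AV} for $\alpha<2$ and uniformly $C^{1,1}$--regular bounded domains. Our proof needs only a $C^1$ boundary and also covers $\alpha=2$.

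\begin{thm}\label{main}
Let $\Omega\subset\Rd$, $d\geq2$, be a bounded open set with $C^1$ boundary.
\begin{enumerate}
\item[$(i)$] If $1<\alpha\leq2$, then for all $t>0$
\[
\frac{\HC{\alpha}}{t^{1/\alpha}}\leq\frac1\pi\,\Gamma\Big(1-\frac1\alpha\Big)\area,
\]
and the left side converges to the right side as $\tgo$.
\item[$(ii)$] If $\alpha=1$, then
\[
\lim_{\tgo}\frac{\HC{1}}{t\ln(1/t)}=\frac1\pi\,\area.
\]
\item[$(iii)$] If $0<\alpha<1$, then
\[
\lim_{\tgo}\frac{\HC{\alpha}}{t}=A_{\alpha,d}\,\Per<\infty.
\]
\end{enumerate}
\end{thm}

In \cite{AV}, part $(i)$ is deduced by subordination from the Brownian theorems of \cite{Mir,Pre}. Part $(ii)$ takes a half--space computation, tubular coordinates, a partition of unity and several error estimates. Part $(iii)$ uses pointwise bounds and asymptotics of $p_t^{(\alpha)}$.

The work closest to ours is the later approach of L. Acu\~na Valverde \cite{AV2} and of W. Cygan and T. Grzywny \cite{CG}, from which we take formula \eqref{Hf}. The function $|\Omega|-f$ is G. Matheron's covariogram \cite{Mat}. Those papers rely on B. Galerne's theorems \cite{Gal}, which identify its directional derivatives at the origin with the directional variations of $\one_\Omega$, and their spherical average with the perimeter. They obtain $(i)$ and $(iii)$, while for $\alpha=1$ they obtain bounds, and the exact limit for the ball. All values of $\alpha$ are treated by A. Kubin and D. A. La Manna \cite{KL} through $\Gamma$--convergence, and by L. Gennaioli and G. Stefani \cite{GS} through a general Bourgain--Brezis--Mironescu theorem. These four papers apply to sets of finite perimeter, a generality which we do not pursue.

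Our proof makes two simplifications. The first is to write $f(z)$ exactly as a flux through $\bd$ (Lemma \ref{flux}). The integrand of this flux is at most $(z\cdot\nu)^+$, and equals it once $z$ is short enough in its direction. This yields the sharp inequality and the limit together, for every radial kernel with a finite first moment. The second is that the operation $-t\frac{d}{dt}$, applied to $t^{-1}\HC{1}$, replaces the Cauchy kernel by a kernel with a finite first moment. Part $(ii)$ then follows from l'H\^opital's rule with no further estimate. We use no boundary charts, functions of bounded variation, subordination or heat kernel bounds, and no earlier result on heat content.

The flux identity is an integrated form of the boundary formula for the gradient of the covariogram, which is known in convex geometry (see M. Meyer, S. Reisner and M. Schmuckenschl\"ager \cite{MRS}). The divergence theorem was already used for the Gaussian upper bound in \cite{Led}. For part $(iii)$ we use the standard Fourier argument, a version of which appears in \cite{KL}.

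The last theorem concerns the spectral heat content
\[
Q_\Omega^{(\alpha)}(t)=\int_\Omega\Prob^x(\tau>t)\,dx,\qquad \tau=\inf\{s\geq0:X_s\notin\Omega\}.
\]

\begin{thm}\label{spectral}
Let $\Omega\subset\Rd$, $d\geq2$, be a bounded $C^{1,1}$ domain and let $0<\alpha<2$. Then, as $\tgo$,
\[
\HC{\alpha}\leq|\Omega|-Q_\Omega^{(\alpha)}(t)\leq(2+o(1))\,\HC{\alpha}.
\]
\end{thm}

Together with Theorem \ref{main}, this contains \cite[Theorem 1.3]{AV}. For $1\leq\alpha<2$, the factor $2^{(3d+1)/2}$ in the upper bounds there becomes $2/\pi$. For $\alpha<1$, the bound there by a multiple of $\int_\Omega\operatorname{dist}(x,\bd)^{-\alpha}dx$ follows because $|x-y|\geq\operatorname{dist}(x,\bd)$ in \eqref{Pf}. The exact asymptotics of $Q_\Omega^{(\alpha)}$ have since been found by T. Grzywny, H. Park and R. Song \cite{GPS} and by H. Park and R. Song \cite{PS}.

We treat intervals in \S\ref{sec:interval}. Theorem \ref{main} is proved in \S\ref{sec:main} and \S\ref{sec:cauchy}, which use only Lemma \ref{moment} from \S\ref{sec:interval}. Theorem \ref{spectral} is proved in \S\ref{sec:spectral}.

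\section{Proof of Theorem \ref{interval}}\label{sec:interval}

We first record a classical moment formula. In any dimension, let $Y$ be the first coordinate of $X_1$. By \eqref{char}, $Y$ is symmetric and $\E[\cos(sY)]=e^{-|s|^\alpha}$.

\begin{lem}\label{moment}
If $1<\alpha\leq2$, then $\E[Y^+]=\frac12\E|Y|=\frac1\pi\Gamma\big(1-\frac1\alpha\big)$.
\end{lem}

\begin{proof}
Since $|y|=\frac2\pi\int_0^\infty(1-\cos sy)s^{-2}ds$, Tonelli's theorem and an integration by parts give
\[
\frac\pi2\,\E|Y|=\int_0^\infty\frac{1-e^{-s^\alpha}}{s^2}\,ds=\int_0^\infty\alpha s^{\alpha-2}e^{-s^\alpha}ds=\Gamma\Big(1-\frac1\alpha\Big).\qedhere
\]
\end{proof}

The rest of this section is a shortened form of the computation in \cite{AV}. For an interval we have $f(z)=\min\{|z|,L\}$, so that
\begin{equation}\label{oned}
\HC{\alpha}=\E\min\{|X_t|,L\}=\int_0^L\Prob(|X_t|>r)\,dr=t^{1/\alpha}\int_0^{Lt^{-1/\alpha}}\Prob(|Y|>r)\,dr.
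\end{equation}

\medskip
{\bf Case $1<\alpha\leq2$:} By Lemma \ref{moment}, $-R_\alpha(t)=\E(|X_t|-L)^+=\int_L^\infty\Prob(|X_t|>r)\,dr$. The truncation inequality for characteristic functions \cite[\S3.3]{Dur} gives
\[
\Prob(|X_t|>r)\leq r\int_0^{2/r}(1-e^{-ts^\alpha})\,ds\leq8\,t\,r^{-\alpha},
\]
and hence $|R_\alpha(t)|\leq Ct$. For $\alpha=2$ we use instead $\E(|X_t|-L)^+\leq L^{-2}\,\E|X_t|^3=Ct^{3/2}$.

\medskip
{\bf Case $\alpha=1$:} Here $\Prob(|X_t|>r)=\frac2\pi\arctan\frac tr$. The formula follows from \eqref{oned}, because $r\arctan\frac tr+\frac t2\ln(t^2+r^2)$ is a primitive of $\arctan\frac tr$ in $r$.

\medskip
{\bf Case $0<\alpha<1$:} The classical series for the stable density \cite[p.~88]{Sato} states that $2p_1^{(\alpha)}(r)=\sum_{n\geq1}n\alpha\,b_n\,r^{-1-n\alpha}$ for every $r>0$. In particular, the power series $\sum b_n\zeta^n$ has infinite radius of convergence, which justifies the following termwise integrations. Integrating over $(r,\infty)$ gives $\Prob(|Y|>r)=\sum_{n\geq1}b_nr^{-n\alpha}$. Integrating this from $1$ to $w>0$, and collecting the constants into $C_\alpha$, gives
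\[
\int_0^w\Prob(|Y|>r)\,dr=C_\alpha+\sum_{n\geq1,\ n\alpha\neq1}\frac{b_n\,w^{1-n\alpha}}{1-n\alpha}+b_N\ln w,
\]
where the last term is present only if $1/\alpha=N\in\mathbb N$. Put $w=Lt^{-1/\alpha}$ and multiply by $t^{1/\alpha}$. This is the stated expansion, with $C_N(\Omega)=C_{\alpha}+b_N\ln L$ and $R_\alpha(t)$ the sum of the terms with $n>1/\alpha$. That sum is an entire function of $t$ divisible by $t^{\lfloor1/\alpha\rfloor+1}$, so it obeys the required bound for $t\leq1$. \qed

\section{Proof of Theorem \ref{main}}\label{sec:main}

In this section and the next, $\Omega$ is a bounded open set with $C^1$ boundary.

\begin{lem}\label{flux}
For every $z\in\Rd$,
\[
f(z)=\int_{\bd}\int_0^1(z\cdot\nu(\sigma))\,\one_\Omega(\sigma-uz)\,du\,d\sigma.
\]
\end{lem}

\begin{proof}
If $\varphi$ is smooth on $\Rd$, then $\varphi(x)-\varphi(x-z)$ is the divergence of the vector field $x\mapsto z\int_0^1\varphi(x-uz)\,du$. By the divergence theorem,
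\[
\int_\Omega\big(\varphi(x)-\varphi(x-z)\big)\,dx=\int_{\bd}\int_0^1(z\cdot\nu(\sigma))\,\varphi(\sigma-uz)\,du\,d\sigma.
\]
Since $\Omega$ is open, there are smooth functions $0\leq\varphi_n\leq1$ converging to $\one_\Omega$ at every point of $\Rd$. Take $\varphi=\varphi_n$ and use bounded convergence on both sides.
\end{proof}

The next statement is \cite[Theorem 1.1(i)]{AV2} for our class of sets. Lemma \ref{flux} gives it directly.

\begin{prop}\label{radial}
Let $q\geq0$ be a radial Borel function on $\Rd$ with $m(q):=\int_{\Rd}z_1^+\,q(z)\,dz<\infty$. Then for all $\varepsilon>0$
\[
\frac1\varepsilon\int_{\Rd}q(z)f(\varepsilon z)\,dz\leq m(q)\,\area,
\]
and the left side converges to the right side as $\varepsilon\downarrow0$.
\end{prop}

\begin{proof}
Write $\nu=\nu(\sigma)$. Since $q$ is radial,
\begin{equation}\label{flat}
m(q)\,\area=\int_{\bd}\int_0^1\int_{\Rd}q(z)\,(z\cdot\nu)^+\,dz\,du\,d\sigma,
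\end{equation}
and the integral of $q(z)|z\cdot\nu|$ is twice this number, hence finite. By Lemma \ref{flux} and Fubini's theorem,
\begin{equation}\label{curved}
\frac1\varepsilon\int_{\Rd}q(z)f(\varepsilon z)\,dz=\int_{\bd}\int_0^1\int_{\Rd}q(z)\,(z\cdot\nu)\,\one_\Omega(\sigma-\varepsilon uz)\,dz\,du\,d\sigma.
\end{equation}
The integrand in \eqref{curved} is at most the one in \eqref{flat}, which proves the inequality. Now fix $\sigma$, $z$ and $u>0$. As $\bd$ is $C^1$, for all small $\varepsilon$ the point $\sigma-\varepsilon uz$ lies in $\Omega$ if $z\cdot\nu>0$, and outside $\Omega$ if $z\cdot\nu<0$. If $z\cdot\nu=0$, both integrands vanish. Thus the two integrands agree for all small $\varepsilon$, and dominated convergence proves the limit.
\end{proof}

{\bf Proof of part $(i)$:} By \eqref{Hf}, this is Proposition \ref{radial} with $q=p_1^{(\alpha)}$ and $\varepsilon=t^{1/\alpha}$. The constant $m(q)=\E[Y^+]$ is given by Lemma \ref{moment}. \qed

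\medskip
{\bf Proof of part $(iii)$:} By Lemma \ref{flux}, $f(z)\leq\min\{|\Omega|,\,|z|\,\area\}$, so the integral \eqref{Pf} is finite. Let $\mu(d\xi)=(2\pi)^{-d}\big|\int_\Omega e^{-i\xi\cdot x}dx\big|^2d\xi$. Since $\Omega$ and $\Omega+z$ have the same volume, Plancherel's theorem gives
\[
f(z)=\frac12\,\|\one_\Omega-\one_{\Omega+z}\|_{L^2}^2=\int_{\Rd}(1-\cos(\xi\cdot z))\,\mu(d\xi).
\]
Insert this in \eqref{Hf} and \eqref{Pf}. By Tonelli's theorem, \eqref{char} and \eqref{LK},
\[
\frac{\HC{\alpha}}{t}=\int_{\Rd}\frac{1-e^{-t|\xi|^\alpha}}{t}\,\mu(d\xi),\qquad
A_{\alpha,d}\,\Per=\int_{\Rd}|\xi|^\alpha\,\mu(d\xi).
\]
As $\tgo$, the first integrand increases to the second, and monotone convergence applies. \qed

\section{The Cauchy process in higher dimensions}\label{sec:cauchy}

{\bf Proof of part $(ii)$ of Theorem \ref{main}:} By \eqref{cauchy} and \eqref{Hf},
\[
G(t):=\frac{\HC{1}}{t}=k_d\int_{\Rd}\frac{f(z)\,dz}{(t^2+|z|^2)^{(d+1)/2}}.
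\]
Since $f$ is bounded, we may differentiate under the integral sign for $t>0$. Doing so and then replacing $z$ by $tz$, we find
\begin{equation}\label{deriv}
-t\,G'(t)=\frac1t\int_{\Rd}q(z)f(tz)\,dz,\qquad q(z)=\frac{(d+1)\,k_d}{(1+|z|^2)^{(d+3)/2}}.
\end{equation}
Observe that $z_1q(z)=-\partial_{z_1}p_1^{(1)}(z)$. Therefore
\[
m(q)=\int_{\R^{d-1}}p_1^{(1)}(0,\bar z)\,d\bar z=\frac1\pi,
\]
because this integral is the value at $0$ of the continuous density of $Y$, which is $1/(\pi(1+y^2))$. L'H\^opital's rule, which applies since $\ln(1/t)\to\infty$, and Proposition \ref{radial} now give
\[
\lim_{\tgo}\frac{G(t)}{\ln(1/t)}=\lim_{\tgo}\big(-t\,G'(t)\big)=\frac1\pi\,\area.
\]
The proof of Theorem \ref{main} is complete. \qed

\begin{rmk}\label{balls}
For a bounded $C^{1,1}$ domain the same computation gives one more term. Such a domain has a radius $R>0$ for which the open balls $B_R(\sigma-R\nu)$ and $B_R(\sigma+R\nu)$ lie in $\Omega$ and $\Omega^c$ respectively, for every $\sigma\in\bd$ (see \cite[Lemma 2.2]{Aik}). If $|z\cdot\nu|>\varepsilon|z|^2/(2R)$ and $0<u\leq1$, then $\sigma-\varepsilon uz$ lies in the first ball when $z\cdot\nu>0$ and in the second when $z\cdot\nu<0$. Hence the integrands in \eqref{flat} and \eqref{curved} differ by at most $\varepsilon|z|^2q(z)/(2R)$. The kernel in \eqref{deriv} has a finite second moment, so $|tG'(t)+\frac1\pi\area|\leq Ct$. Thus $G(t)-\frac1\pi\area\ln\frac1t$ has a bounded derivative, and for some constant $c_\Omega$
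\[
\HC{1}=\frac1\pi\,\area\,t\ln\frac1t+c_\Omega\,t+O(t^2).
\]
The existence of the term $c_\Omega t$ was suggested in \cite{AV}. For the ball it is computed in \cite{AV3}.
\end{rmk}

\section{The bounds in Theorem \ref{spectral}}\label{sec:spectral}

We have $|\Omega|-Q_\Omega^{(\alpha)}(t)=\int_\Omega\Prob^x(\tau\leq t)\,dx$. Since $X_t\notin\Omega$ implies $\tau\leq t$, the lower bound follows. For the upper bound we adapt the usual proof of L\'evy's maximal inequality.

Let $R$ be as in Remark \ref{balls}. Every $y\notin\Omega$ belongs to a closed ball of radius $R$ contained in $\Omega^c$. Indeed, if $\operatorname{dist}(y,\bd)\geq R$ we take the ball centered at $y$, and otherwise the exterior ball at a boundary point nearest to $y$. Inside that ball there is a ball of radius $R/2$ with $y$ on its boundary.

Put $D=B_{R/2}(\frac R2e_1)$ and $\theta(t)=\Prob(X_1\in t^{-1/\alpha}D)$. As $\tgo$, the balls $t^{-1/\alpha}D$ increase to the half--space $\{z_1>0\}$, so $\theta(t)$ increases to $\frac12$. By rotational invariance and scaling,
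\[
\Prob^y(X_s\notin\Omega)\geq\theta(s)\geq\theta(t),\qquad y\notin\Omega,\quad 0<s\leq t,
\]
and for $s=0$ the left side equals $1$. The paths are right continuous and $\Omega^c$ is closed, so $X_\tau\notin\Omega$ on $\{\tau\leq t\}$. The strong Markov property at $\tau$ therefore gives
\[
\Prob^x(X_t\notin\Omega)\geq\theta(t)\,\Prob^x(\tau\leq t).
\]
Integrating over $x\in\Omega$ proves the upper bound. \qed

\end{document}
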